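\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb N}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\Cover}{\mathsf{Cover}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\fin}{\mathsf{fin}}

\title{The Complexity of Consumption Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a consumption game, two players move on a graph whose edges consume or
reload several resources, and the first player must never run out of any of
them. A vector is \emph{safe} if it suffices as an initial load, and
\emph{covering} if it suffices as a vector of capacities. When they introduced
the model in 2012, Br\'azdil, Chatterjee, Ku\v{c}era, and Novotn\'y left the
recognition of both kinds of vectors between PSPACE and EXPTIME. We determine
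the exact complexity:
(a)~recognizing safe vectors is PSPACE-complete;
(b)~recognizing covering vectors is PSPACE-complete for two resources; and
(c)~it is EXPTIME-complete for three or more resources.
These bounds continue to hold if the first player must also satisfy a parity
condition. We also close the gaps that remained for one-player games and for
decreasing games, and we show that (b) and (c) carry over to consumption Markov
decision processes.
\end{abstract}

\section{Introduction}

A controller that interacts with an uncontrolled environment can be modeled as
a strategy in a game on a graph~\cite{BL69}. If the controller depends on
resources such as fuel or time, the edges of the graph also record how these
resources evolve. In \emph{energy games}, each edge adds an integer to the
level of each resource~\cite{CAHS03,BFLMS08}. Many devices, however, are drained
gradually and refilled in a single operation. \emph{Consumption games} were
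introduced in~\cite{BCKN12} to describe such systems: for each of $d$
resources, an edge either consumes a given amount or reloads the resource.

The two basic questions about a consumption game concern a vector in $\nat^d$.
The vector is \emph{safe} if, with this initial load and reloads of arbitrary
size, the controller can avoid exhausting any resource. It is \emph{covering}
if the controller can do so while no level ever exceeds the vector, that is,
with tanks of these capacities. Deciding whether some safe or covering vector
exists is coNP-complete~\cite{BCKN12}. For deciding whether a given vector is
safe, or covering, the bounds in~\cite[Table~1]{BCKN12} are PSPACE-hardness and
membership in EXPTIME. For covering vectors, the same gap appears for the
subclass of \emph{decreasing} games, and for \emph{one-player} games the bounds
are NP-hardness and membership in EXPTIME. To our knowledge, none of these
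bounds has been improved since.

In this paper we close all these gaps. The lower bounds use only the safety
objective of~\cite{BCKN12}. The PSPACE and EXPTIME upper bounds allow an
additional parity condition, and thus any specification given by a
deterministic parity automaton. The results are the following (see also
Table~\ref{tab:results}).

\begin{enumerate}
\item \emph{Safe vectors.}
Recognizing safe vectors is PSPACE-complete. The upper bound was known for
decreasing games~\cite{BCKN12}. In general games, a play can stay forever in a
part of the graph where some resources are never touched, and winning there
amounts to solving a Streett game. We show that the controller can always win
with at most $(d+1)\cdot n$ moves that affect a resource not yet reloaded,
where $n$ is the number of states. This gives a recursion of polynomial depth
over Streett games.

\item \emph{Covering vectors with two resources.}
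For $d=2$, recognizing covering vectors is PSPACE-complete, and NP-complete in
one-player games. Just after a reload one tank is full, so the winning
configurations at such moments are described by two thresholds per state. The
part of the game between two reloads reduces to a game of polynomial duration.

\item \emph{Covering vectors with three resources.}
For $d\geq 3$, the problem is EXPTIME-complete, even for decreasing games, and
PSPACE-complete in one-player games. A reload erases the level of a resource,
but the controller can save this level in a third resource and restore it
afterwards. This suffices to simulate a bounded counter. If $d$ is part of the
input, the lower bounds hold with all numbers in $\{0,1\}$.

\item \emph{Markov decision processes.}
Consumption Markov decision processes with one resource and an almost-sure
B\"uchi objective can be solved in polynomial time~\cite{BBNOTT20}. We show
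that the problem becomes PSPACE-complete with two resources and
EXPTIME-complete with three.
\end{enumerate}

\smallskip\noindent\emph{Relation to energy games.}
Energy games with upper bounds on the levels are EXPTIME-complete already in
dimension two~\cite{FJLS11}. By our results, consumption games need exactly one
more resource to reach this complexity, unless PSPACE $=$ EXPTIME. Several of
our tools come from earlier work. The link between reloads and Streett
conditions is from~\cite{BCKN12}. Stopping a game at its first cycle goes back
to~\cite{EM79}, and we judge that cycle by both its weight and its least
priority, as in the good-for-energy strategies of Chatterjee and
Doyen~\cite{CD12}. Summarizing a part of a play by its endpoint and its least
priority is due to Walukiewicz~\cite{Wal01}. Representing a bounded counter by
two complementary quantities is standard, see e.g.~\cite{FJLS11}.

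\section{Definitions}

\noindent{\bf Consumption games.}
A \emph{consumption game} $G$ of dimension $d$ has a finite set $Q$ of states,
partitioned into the states $Q_1$ of player~1 and $Q_2$ of player~2, a
\emph{priority function} $p:Q\to\{0,\dots,k\}$, and a finite set of edges
$(q,\delta,q')$ with $q,q'\in Q$ and $\delta\in(\nat\cup\{\omega\})^d$. Every
state has an outgoing edge. The edge \emph{reloads} resource $i$ if
$\delta_i=\omega$, and it \emph{consumes} resource $i$ if $0<\delta_i<\omega$.
A \emph{reload edge} is one that reloads some resource, and only states of
$Q_1$ have outgoing reload edges. Numbers are written in binary. We let
$n=\abs{Q}$, we let $\ell$ be the largest integer in a label, and we assume
without loss of generality that $k\leq n$.

The game is a \emph{one-player game} if $Q_2=\emptyset$. It is
\emph{decreasing} if every cycle consumes or reloads every resource. It is a
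\emph{safety game} if all priorities are $0$.

\smallskip\noindent{\bf Plays and strategies.}
A \emph{configuration} is a pair $(q,x)$ of a state and a vector $x\in\nat^d$
of \emph{levels}. In $(q,x)$, the owner of $q$ picks an edge $(q,\delta,q')$
and the game moves to $q'$. If $\delta_i\in\nat$, then $x_i$ decreases by
$\delta_i$. If $\delta_i=\omega$, then player~1 replaces $x_i$ by an integer of
his choice that is at least $x_i$. Strategies may depend on the whole history.
A play is \emph{safe} if no level ever becomes negative, and it satisfies the
\emph{parity condition} if the least priority that it visits infinitely often
is even. Player~1 wins the safe plays that satisfy the parity condition, and he
\emph{wins from} a configuration if he has a strategy whose outcomes from there
are all winning.

The games of~\cite{BCKN12} are the safety games, up to two conventions. There
the levels must stay positive, which shifts all vectors by one, and there are
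no parallel edges, which can be arranged by subdividing edges.

\smallskip\noindent{\bf Safe and covering vectors.}
For a state $q$, we define:
\begin{itemize}
\item $\Safe(q)$, the set of $\alpha\in\nat^d$ such that player~1 wins from
$(q,\alpha)$;
\item $\Cover(q)$, the set of $\kappa\in\nat^d$ such that player~1 wins from
$(q,\kappa)$ while keeping the vector of levels at most $\kappa$.
\end{itemize}
Vectors are compared componentwise. A sequence of edges that is safe from some
levels is also safe from higher levels, so both sets are upward-closed. For
the same reason, under capacities $\kappa$ it is best to reload resource $i$ to
exactly $\kappa_i$. Let $G_\kappa$ be the finite parity game obtained in this
way. Its vertices are the configurations $(q,x)$ with $x\leq\kappa$, and a sink
that is losing for player~1 and is entered when a level becomes negative. Then
$\kappa\in\Cover(q)$ if and only if player~1 wins from $(q,\kappa)$ in
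$G_\kappa$.

\smallskip\noindent{\bf Decision problems.}
The \emph{membership problem} for $\Safe$ (resp.\ $\Cover$) asks, given $G$,
$q$ and a vector, whether the vector belongs to $\Safe(q)$ (resp.\
$\Cover(q)$). The \emph{minimality problem} asks whether it is a minimal
element of this set. By upward closure, minimality can be decided with $d+1$
membership tests, so PSPACE and EXPTIME upper bounds transfer from membership
to minimality.

\smallskip\noindent{\bf Streett games.}
A \emph{Streett condition} is a conjunction of requirements of the form ``if
edges of $A$ are taken infinitely often, then so are edges of $B$''. A parity
condition is a Streett condition with at most $k$ requirements. On finite
graphs, a player who wins a Streett game can do so with finite
memory~\cite{BL69}, and deciding whether player~1 wins is in
coNP~\cite{EJ88}.

\section{Complexity of Safe Vectors}

We show that membership for $\Safe$ is PSPACE-complete. We first remove the
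choice of the reloaded amounts, and then bound the number of moves that matter
for the initial load.

\smallskip\noindent{\bf Abstract game.}
The \emph{abstract game} has configurations $(q,x)$ with
$x\in(\nat\cup\{\omega\})^d$. It is played like $G$, except that a reload sets
the level to $\omega$, and $\omega-a=\omega$ for all $a\in\nat$. Player~1 wins
the safe plays that satisfy the following Streett condition $\Omega$: the
parity condition holds, and every resource that is consumed infinitely often is
reloaded infinitely often.

\begin{lemma}\label{lem:abstract}
Let $\alpha\in\nat^d$. Then $\alpha\in\Safe(q)$ if and only if player~1 wins
the abstract game from $(q,\alpha)$.
\end{lemma}

\begin{proof}
A winning play of $G$ satisfies $\Omega$, and until the first reload of a
resource, the level of that resource is the same in both games. Hence a
winning strategy in $G$ yields one in the abstract game.

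Conversely, only finitely many abstract configurations are reachable from
$(q,\alpha)$, so player~1 has a finite-memory winning strategy $\sigma$. Let
$H$ be the reachable part of the product of the abstract game with $\sigma$,
and let $N$ be its number of vertices. Every infinite path of $H$ from the
initial vertex is an outcome of $\sigma$. Therefore no cycle of $H$ consumes a
resource without reloading it. It follows that a path of $H$ that does not
reload resource $i$ has at most $N$ edges that consume $i$. In $G$, player~1
picks the edges prescribed by $\sigma$ and always reloads to a level of at
least $N\ell$. Each level is then nonnegative before the first reload because
$\sigma$ is winning, and after it by the above bound.
\qed
\end{proof}

A move of the abstract game is \emph{visible} if it consumes or reloads a
resource whose level is finite, that is, if it changes the vector $x$. Let
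$\fin(x)$ be the number of finite entries of $x$, and let $\Win(x)$ be the set
of states $q$ such that player~1 wins the abstract game from $(q,x)$. We write
$y\preceq x$ if $y\leq x$ and the two vectors are finite in the same
coordinates. If $y\preceq x$, then a winning strategy from $(q,y)$ is also
winning from $(q,x)$, and the same moves are visible. In particular,
$\Win(y)\subseteq\Win(x)$.

\begin{lemma}\label{lem:visible}
If $q\in\Win(x)$, then player~1 has a winning strategy from $(q,x)$ whose
outcomes contain at most $\abs{\Win(x)}+n\cdot\fin(x)$ visible moves. This
number is at most $(d+1)\cdot n$.
\end{lemma}

\begin{proof}
We use induction on the pair $(\fin(x),\abs{\Win(x)})$, ordered
lexicographically. Choose $y\preceq x$ minimal such that $q\in\Win(y)$. It
suffices to give a suitable strategy from $(q,y)$.

Player~1 follows any winning strategy from $(q,y)$ until the first visible
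move, if there is one. This move leads to some $(q',y')$, and $q'\in\Win(y')$
because $\Omega$ does not depend on finite prefixes. From there he uses the
strategy given by the induction hypothesis, which applies in both of the
following cases.

If $\fin(y')<\fin(x)$, then the total number of visible moves is at most
$1+n+n\cdot(\fin(x)-1)=1+n\cdot\fin(x)$. This is within the bound because
$\Win(x)\neq\emptyset$.

Otherwise $y'\preceq y$ and $y'\neq y$. By minimality of $y$ we have
$q\notin\Win(y')$, and thus $\abs{\Win(y')}\leq\abs{\Win(x)}-1$. The total
number of visible moves is at most $1+(\abs{\Win(x)}-1)+n\cdot\fin(x)$.
\qed
\end{proof}

\begin{lemma}\label{lem:safe-upper}
The membership problem for $\Safe$ is in PSPACE.
\end{lemma}

\begin{proof}
Let $\Win_r(x)$ be the set of states $q$ such that player~1 can win from
$(q,x)$ with at most $r$ visible moves. By Lemmas~\ref{lem:abstract}
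and~\ref{lem:visible}, it suffices to compute $\Win_{(d+1)n}(\alpha)$.

To compute $\Win_r(x)$, add a winning sink and a losing sink to the graph of
$G$, and keep the edges that are not visible from $x$. Consider a visible edge,
with target $q'$, that changes $x$ to $x'$. Redirect it to the winning sink if
$r\geq1$, $x'\geq0$ and $q'\in\Win_{r-1}(x')$, and to the losing sink
otherwise. Then $\Win_r(x)$ is the set of states from which player~1 wins this
game for the condition $\Omega$. This is a Streett game of polynomial size,
which can be solved in polynomial space. The recursion has depth at most
$(d+1)n+1$, and each call stores one vector and one bit per edge.
\qed
\end{proof}

The matching lower bound needs only two resources. It is the usual reduction
for pairs of costs (see e.g.~\cite{BG23}), and we include it because it also
applies to covering vectors.

\begin{lemma}\label{lem:subset-sum}
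For every $d\geq2$, membership and minimality for $\Safe$ and for $\Cover$ are
PSPACE-hard in decreasing safety games, and NP-hard in decreasing one-player
safety games.
\end{lemma}

\begin{proof}
A \emph{subset-sum game} is given by pairs $\{a_1,b_1\},\dots,\{a_m,b_m\}$ of
natural numbers and a target $S$. The players alternately pick one number from
the next pair, and player~1 wins if the picked numbers sum to $S$. Deciding the
winner is PSPACE-complete~\cite{FJ15}. If player~1 picks all the numbers, the
problem contains the subset-sum problem and is NP-hard.

Let $L$ be the largest number in the pairs. We may assume $S\leq mL$. Take
states $q_1,\dots,q_{m+1}$, where $q_j$ belongs to the player who picks from
the $j$-th pair and has two edges to $q_{j+1}$, labeled $(a_j,L-a_j)$ and
$(b_j,L-b_j)$. The state $q_{m+1}$ belongs to player~1 and has a loop that
reloads all resources. If the picked numbers sum to $s$, then the play consumes
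$(s,mL-s)$. Hence $(S,mL-S)$ is in $\Safe(q_1)$, and likewise in $\Cover(q_1)$,
if and only if player~1 wins the subset-sum game. No smaller vector is in
either set, because every play consumes $mL$ in total. For $d>2$, add resources
with initial level $0$ that are never consumed.
\qed
\end{proof}

Lemmas~\ref{lem:safe-upper} and~\ref{lem:subset-sum} give the result of this
section.

\begin{theorem}[Safe Vectors]\label{thm:safe}
Membership and minimality for $\Safe$ are PSPACE-complete, both for every fixed
$d\geq2$ and when $d$ is part of the input.
\end{theorem}

\section{Covering Vectors with Two Resources}

Under finite capacities, a level still matters after the resource has been
reloaded, so Lemma~\ref{lem:visible} does not apply. Instead we cut the plays
of $G_\kappa$ at their reload edges. The next two lemmas hold in every
dimension, and the assumption $d=2$ is used only afterwards.

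\smallskip\noindent{\bf Checkpoints and segments.}
Fix $\kappa$. A \emph{checkpoint} is a configuration $(q,x)$ of $G_\kappa$ with
$x_i=\kappa_i$ for some $i$. The initial configuration is a checkpoint, and so
is every configuration entered by a reload edge. A set $Z$ of checkpoints is
\emph{upward-closed} if $(q,x)\in Z$ and $x\leq x'\leq\kappa$ imply
$(q,x')\in Z$. A \emph{segment} is a finite safe path of $G_\kappa$ that starts
at a checkpoint and whose last edge is its only reload edge. Its
\emph{priority} is the least priority of the source states of its edges.

Let $Z=(Z_0,\dots,Z_k)$ be a tuple of sets of checkpoints. The \emph{segment
game} for $Z$ is played in $G_\kappa$ from a checkpoint, and it stops after the
first reload edge. Player~1 wins if either
\begin{itemize}
\item the play is a segment that ends in $Z_j$, where $j$ is its priority; or
\item the play is infinite, is safe, and satisfies the parity condition.
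\end{itemize}
Let $\Phi(Z)$ be the set of checkpoints from which player~1 wins this game. The
operator $\Phi$ is monotone. If all $Z_j$ are upward-closed, then so is
$\Phi(Z)$, since from higher levels the same edges lead to higher levels.

\smallskip\noindent{\bf Fixpoint games.}
Let
\[
\Phi^{*}=\nu Z_0.\,\mu Z_1.\,\nu Z_2.\cdots\Phi(Z_0,\dots,Z_k),
\]
with greatest fixpoints at the even indices and least fixpoints at the odd
ones. We use the following characterization, valid for every monotone operator
on the subsets of a finite set~\cite{BKMP19,HS21}. In the \emph{fixpoint game},
from an element $c$, player~1 picks a tuple $Z$ with $c\in\Phi(Z)$. Player~2
then picks an index $j$ and an element of $Z_j$, from which the game continues.
A player who cannot move loses, and player~1 wins an infinite play if the least
index picked infinitely often is even. Then $c\in\Phi^{*}$ if and only if
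player~1 wins the fixpoint game from $c$.

\begin{lemma}\label{lem:fixpoint}
Player~1 wins in $G_\kappa$ from a checkpoint $c$ if and only if
$c\in\Phi^{*}$.
\end{lemma}

\begin{proof}
If a play is an infinite concatenation of segments, then the least priority
that it visits infinitely often is the least priority of infinitely many of its
segments. We use this fact in both directions.

Assume first that player~1 wins the fixpoint game from $c$. In $G_\kappa$, he
takes the tuple $Z$ prescribed by his strategy and plays to win the segment
game for $Z$. If a segment of priority $j$ ending in $c'$ is completed, then
$c'\in Z_j$. He treats $(j,c')$ as the answer of player~2 in the fixpoint game,
and continues in the same way from $c'$. Every outcome is safe. If it has
finitely many reload edges, then it satisfies the parity condition because the
last segment game is won. Otherwise it does so by the fact above.

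Assume now that $\sigma$ is a winning strategy in $G_\kappa$ from $c$. In the
fixpoint game, player~1 maintains a history $h$ that is consistent with
$\sigma$ and ends in the current checkpoint. He lets $Z_j$ be the set of
endpoints of the segments of priority $j$ that extend $h$ consistently with
$\sigma$. This move is legal, because the continuation of $\sigma$ after $h$
wins the segment game for $Z$. When player~2 picks $j$ and $c'\in Z_j$,
player~1 appends a corresponding segment to $h$. An infinite play of the
fixpoint game thus produces an outcome of $\sigma$, and by the fact above it is
won by player~1.
\qed
\end{proof}

A segment can be exponentially long. The next lemma shows that the segment game
is nevertheless equivalent to a short game.

\smallskip\noindent{\bf First-cycle game.}
Along a path without reload edges, we record \emph{extended states} $(q,m)$,
where $q$ is the current state and $m$ is the least priority visited so far,
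including $p(q)$. The \emph{first-cycle game} for $Z$ is played in $G_\kappa$
from a checkpoint, and it stops as soon as one of the following applies, checked
in this order.
\begin{itemize}
\item[(i)] A level becomes negative. Player~2 wins.
\item[(ii)] A reload edge is taken from an extended state $(q,m)$. Player~1
wins if the resulting checkpoint is in $Z_m$, and player~2 wins otherwise.
\item[(iii)] An extended state is repeated. Player~1 wins if the cycle just
closed consumes nothing and its least priority is even, and player~2 wins
otherwise.
\end{itemize}
This game lasts at most $n(k+1)$ moves.

\begin{lemma}\label{lem:first-cycle}
If $Z_0,\dots,Z_k$ are upward-closed, then from every checkpoint the segment
game and the first-cycle game for $Z$ have the same winner.
\end{lemma}

\begin{proof}
The first-cycle game is finite, so one of the players has a winning strategy
$\tau$ in it. This player plays the segment game as follows. He maintains a
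simple path $\pi$ of extended states. Each new edge is appended to $\pi$, and if
it closes a cycle, then this cycle is erased from $\pi$. In his own states he
plays as $\tau$ does after $\pi$. Thus $\pi$ is always consistent with $\tau$
and ends in the current extended state of the actual play. The actual levels
are the levels at the end of $\pi$, minus the consumption of the erased cycles.

If the play is infinite, then from some point on the erased cycles contain only
states that are visited infinitely often, and each such state lies on
infinitely many erased cycles. Hence the least priority visited infinitely
often is the least priority of infinitely many erased cycles.~$(\star)$

Suppose that $\tau$ is a strategy of player~1. Then every erased cycle consumes
nothing and has an even least priority. So the actual levels equal those at the
end of $\pi$, and the play is safe. If a reload edge is taken, then the segment
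ends in the required set by~(ii). Otherwise the parity condition holds
by~$(\star)$.

Suppose that $\tau$ is a strategy of player~2. The actual levels are at most
those at the end of $\pi$. If $\pi$ is stopped by~(i), then the actual play is
not safe. If $\pi$ is stopped by~(ii), then it ends outside $Z_m$. Since $Z_m$
is upward-closed, the actual play is unsafe or also ends outside $Z_m$. In the
remaining case the play is infinite, and every erased cycle consumes some
resource or has an odd least priority. If infinitely many erased cycles consume
a resource, then the play is not safe, as it contains no reload. Otherwise the
parity condition fails by~$(\star)$.
\qed
\end{proof}

\begin{lemma}\label{lem:two-upper}
For $d=2$, membership for $\Cover$ is in PSPACE. For one-player safety games it
is in NP.
\end{lemma}

\begin{proof}
For $d=2$, an upward-closed set of checkpoints is determined by $2n$
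\emph{thresholds}. For each state $q$ and each resource $i$, the threshold is
the least level of the other resource for which the checkpoint with state $q$
and $x_i=\kappa_i$ is in the set, or $\infty$ if there is no such level.

Suppose that $Z_0,\dots,Z_k$ are given by their thresholds. By
Lemma~\ref{lem:first-cycle}, we can decide whether a checkpoint is in $\Phi(Z)$
in alternating polynomial time, hence in polynomial space. Binary search then
yields the thresholds of $\Phi(Z)$. We compute $\Phi^{*}$ by nested iteration,
starting each greatest fixpoint from the set of all checkpoints and each least
fixpoint from the empty set. These two sets are upward-closed and $\Phi$
preserves this property, so all sets in the computation are upward-closed. Only
$O(k+1)$ of them are stored at any time. By Lemma~\ref{lem:fixpoint}, it remains
to test whether $(q,\kappa)\in\Phi^{*}$.

In a safety game we have $k=0$, so $(q,\kappa)\in\Phi^{*}$ if and only if
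$(q,\kappa)$ belongs to some upward-closed set $Z_0\subseteq\Phi(Z_0)$. In a
one-player game, we guess the thresholds of $Z_0$. For each of the at most $2n$
checkpoints given by a finite threshold, we also guess a play of the first-cycle
game that is won by player~1. Since $\Phi(Z_0)$ is upward-closed, this
certifies $Z_0\subseteq\Phi(Z_0)$.
\qed
\end{proof}

Together with Lemma~\ref{lem:subset-sum}, we obtain the following theorem.

\begin{theorem}[Two Resources]\label{thm:two}
For $d=2$, membership and minimality for $\Cover$ are PSPACE-complete. In
one-player safety games, membership is NP-complete.
\end{theorem}

\section{Covering Vectors with Three Resources}

With three resources, two levels survive a reload. We show that this is enough
to simulate a bounded counter, so that solving $G_\kappa$ explicitly is optimal
in terms of complexity classes.

\smallskip\noindent{\bf Counter games.}
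A \emph{counter game} consists of a finite graph with vertex set $V$ partitioned
between the players, integer weights on the edges, a bound $B$, an initial
vertex $v_0$, an initial counter value $c_0\in[0,B]$, and a target vertex $t$.
Numbers are in binary, every vertex has an outgoing edge, and the edges leaving
vertices of player~2 have weight $0$. Taking an edge adds its weight to the
counter. Player~1 wins if the play reaches $t$ and the counter stays in $[0,B]$
up to and including that moment.

Deciding the winner is EXPTIME-hard. Indeed, in a \emph{countdown game} player~1
repeatedly picks a positive amount, among those allowed in the current state,
to subtract from a nonnegative counter, and player~2 picks a successor state
among those allowed for this amount. Deciding whether player~1 can bring the
counter to $0$ is EXPTIME-complete~\cite{JLS08}. This is a counter game with
$B=c_0$, in which the test for $0$ is an edge of weight $B$ to the target.

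If player~1 owns all vertices, then the problem is PSPACE-hard, because
reachability in bounded one-counter automata is PSPACE-complete~\cite{FJ15}. A
test $g_1\leq c\leq g_2$ of such an automaton is expressed by three consecutive
edges with weights $-g_1$, $g_1+B-g_2$, and $g_2-B$.

\smallskip\noindent{\bf Addition gadget.}
Let $M=2^b-1$ with $b\geq1$, let $A\in\nat$, and take the capacities
$\kappa=(M+A,\,M+A,\,M)$. For $i\in\{1,2\}$ and an integer $a$ with
$\abs{a}\leq A$, the gadget $\Add(i,a)$ is a chain of states of player~1 that
performs the following steps.
\begin{itemize}
\item[(1)] Reload resource $3$.
\item[(2)] For $h=0,\dots,b-1$, choose between consuming $2^h$ of resource $i$
and consuming $2^h$ of resource $3$.
\item[(3)] Reload resource $i$.
\item[(4)] Repeat step (2), with new choices.
\item[(5)] Consume $A-a$ of resource $i$.
\end{itemize}
The gadget does not affect resource $3-i$.

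\begin{lemma}\label{lem:gadget}
Suppose that $\Add(i,a)$ is entered in $G_\kappa$ with level $x$ of resource
$i$.
\begin{itemize}
\item[(a)] After every safe traversal, the level of resource $i$ is at most
$x+a$.
\item[(b)] If $x$ and $x+a$ are in $[0,M]$, then there is a safe traversal after
which this level is exactly $x+a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g$ be the amount of resource $i$ consumed in step (2), and let $g'$ be the
amount of resource $3$ consumed in step (4). Player~1 can choose any $g$ and
$g'$ in $[0,M]$. Step (2) consumes $M-g$ of resource $3$, which leaves it at
level $g$. Step (4) consumes $M-g'$ of resource $i$, which leaves it at level
$A+g'$, and step (5) brings it to $g'+a$. The traversal is therefore safe if and
only if $g'\leq g\leq x$ and $g'+a\geq0$. This proves~(a), and the choice
$g=g'=x$ proves~(b).
\qed
\end{proof}

Player~1 may thus lose some of a resource in the gadget, but he cannot gain more
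than $a$. We encode the counter together with its complement, so that such
losses never help him. We also make every simulated move cost one unit, so that
he cannot stay safe without reaching the target.

\begin{lemma}\label{lem:three-lower}
For every $d\geq3$, membership and minimality for $\Cover$ are EXPTIME-hard in
decreasing safety games, and PSPACE-hard in decreasing one-player safety games.
\end{lemma}

\begin{proof}
Consider a counter game, and let $T=\abs{V}\cdot(B+1)$ and $K=T+1$. If player~1
wins, then he can win without repeating a pair of a vertex and a counter value,
hence within $T$ moves. The counter value $c$ after $j$ moves is represented by
the levels
\[
u_1(j,c)=K\cdot c+T-j,\qquad u_2(j,c)=K\cdot(B-c)+T-j .
\]
A move of weight $w$ changes them by $Kw-1$ and $-Kw-1$, respectively. Let $A$
be the largest absolute value of these changes over all edges. Let $M=2^b-1$ be
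the least number of this form with $M\geq\max(KB+T,A)$, and let $\kappa$ be as
above.

We construct a safety game of dimension $3$. It contains the vertices of $V$,
with the same owners, except that $t$ belongs to player~1 and has only a loop,
which reloads all resources. Every edge of weight $w$ from $v\neq t$ to $v'$ is
replaced by an edge with label $(0,0,0)$ from $v$, followed by $\Add(1,Kw-1)$
and $\Add(2,-Kw-1)$, ending in $v'$. From a new initial state $q_0$, a path of
three edges of player~1 leads to $v_0$. The first edge consumes $\kappa$, the
second reloads all resources, and the third lowers the first two levels to
$u_1(0,c_0)$ and $u_2(0,c_0)$.

The construction takes polynomial time, and it maps one-player games to
one-player games. Every cycle reloads all three resources, so the game is
decreasing. Because of the first edge, no vector smaller than $\kappa$ is in
$\Cover(q_0)$. It remains to show that $\kappa\in\Cover(q_0)$ if and only if
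player~1 wins the counter game.

Suppose that player~1 wins the counter game, and let him follow a strategy that
wins within $T$ moves. For $j\leq T$ and $c\in[0,B]$, both $u_1(j,c)$ and
$u_2(j,c)$ are in $[0,M]$. By Lemma~\ref{lem:gadget}(b), he can keep the first
two levels equal to these values after each simulated move. He thus reaches $t$
safely, and stays safe there.

Conversely, suppose that player~1 wins in $G_\kappa$ from $(q_0,\kappa)$. His
choices in the vertices of $V$ define a strategy in the counter game. Consider
an outcome, and let $c_j$ be the counter value after $j$ moves, up to the first
visit to $t$. By Lemma~\ref{lem:gadget}(a) and induction on $j$, the level of
resource $i\in\{1,2\}$ after $j$ simulated moves is at most $u_i(j,c_j)$. The
play is safe, so $u_1(j,c_j)\geq0$ and $u_2(j,c_j)\geq0$. As $T-j<K$, these
inequalities give $c_j\geq0$ and $c_j\leq B$. Their sum gives
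$KB+2(T-j)\geq0$, which bounds $j$. Hence the outcome reaches $t$, with the
counter in $[0,B]$ throughout.

For $d>3$, add resources of capacity $0$ that are never consumed and are
reloaded on every reload edge.
\qed
\end{proof}

If the dimension is not fixed, then large numbers are not needed.

\begin{lemma}\label{lem:unary}
When $d$ is part of the input, the lower bounds of Lemma~\ref{lem:three-lower}
hold even if all labels are in $\{0,1,\omega\}^d$ and $\kappa=(1,\dots,1)$.
\end{lemma}

\begin{proof}
We keep the reduction, but store the two quantities in registers of $b$ bits.
Each bit uses two resources of capacity $1$, one for each of its values, and
exactly one of them is full. To \emph{read} the bit, player~1 chooses between
two edges that consume one or the other resource. Only the correct choice is
safe, and the next state records it. To \emph{write} the bit, both resources are
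reloaded and then the one for the opposite value is consumed.

The new gadget $\Add(i,a)$ reads and writes all bits of register $i$, starting
with the least significant, and keeps the carry or borrow in its state. If the
result is outside $[0,M]$, then the gadget moves to a sink whose loop consumes
every resource, and which is therefore losing. For traversals that avoid this
sink, Lemma~\ref{lem:gadget} holds with the content of register $i$ in place of
the level. The third edge after $q_0$ now writes the initial contents. Every
cycle other than the loop of the new sink reloads all resources, and the rest of
the proof is unchanged.
\qed
\end{proof}

\begin{theorem}[Three or More Resources]\label{thm:three}
For every fixed $d\geq3$, and when $d$ is part of the input, membership and
minimality for $\Cover$ are EXPTIME-complete, even in decreasing games. In
one-player games they are PSPACE-complete.
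\end{theorem}

\begin{proof}
The lower bounds are given by Lemma~\ref{lem:three-lower}. The game $G_\kappa$
has exponential size $N$ and at most $n+1$ priorities, so it can be solved in
time $N^{O(n)}$~\cite{Zie98}, which is exponential in the size of the input. In
a one-player game, player~1 wins if and only if he can reach a cycle of
$G_\kappa$ that avoids the losing sink and has an even least priority. Such a
path and cycle can be guessed step by step in polynomial space, and
nondeterministic polynomial space equals PSPACE.
\qed
\end{proof}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Membership problem & Bounds in~\cite{BCKN12} & $d=2$ & $d\geq3$\\
\hline\hline
$\Safe$ & PSPACE-hard, in EXPTIME & PSPACE & PSPACE\\
\hline
$\Cover$ & PSPACE-hard, in EXPTIME & PSPACE & EXPTIME\\
\hline
$\Cover$, decreasing & PSPACE-hard, in EXPTIME & PSPACE & EXPTIME\\
\hline
$\Cover$, one player & NP-hard, in EXPTIME & NP & PSPACE\\
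\hline
\end{tabular}
\smallskip
\caption{Complexity of consumption games. The last two columns give the class
for which the problem is complete. In the last column, $d$ may be fixed or part
of the input.}\label{tab:results}
\end{table}

Table~\ref{tab:results} collects Theorems~\ref{thm:safe}--\ref{thm:three}. Every
entry of its last two columns other than NP also holds for minimality, and with
or without a parity condition. The NP entry concerns membership in safety games.
For minimality or for parity conditions in one-player games with two resources,
we have only shown NP-hardness and membership in PSPACE.

\section{Relationship with Consumption Markov Decision Processes}

A \emph{stochastic consumption game} has, in addition, \emph{random states}. In
such a state the outgoing edge is drawn according to a given distribution with
full support, and no outgoing edge is a reload edge. The game is a
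\emph{consumption Markov decision process} (MDP) if $Q_2=\emptyset$. This is the
version with several resources of the model of~\cite{BBNOTT20}. The finite game
$G_\kappa$ is defined as before, and the \emph{almost-sure problem} asks whether
player~1 can win in $G_\kappa$ from $(q,\kappa)$ with probability $1$.

\begin{theorem}\label{thm:mdp}
The almost-sure problem for stochastic consumption games is PSPACE-complete for
$d=2$ and EXPTIME-complete for $d\geq3$. The lower bounds hold for decreasing
consumption MDPs in which all priorities are $0$.
\end{theorem}

\begin{proof}
For the lower bounds, take the games of Lemmas~\ref{lem:subset-sum}
and~\ref{lem:three-lower}, and turn the states of player~2 into random states
with the uniform distribution. A violation of safety is witnessed by a finite
path, and every finite path that is consistent with a strategy has positive
probability. Hence player~1 can stay safe almost surely in the MDP if and only
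if he can stay safe in the original game.

For the upper bounds we use the reduction of Chatterjee, Jurdzi\'nski, and
Henzinger~\cite{CJH03}. It replaces each random state of a finite stochastic
parity game by a two-player gadget of size $O(k+1)$. The gadget depends only on
$k$ and on the priority of the state, and its exits inherit the outgoing edges
of the state. Player~1 wins almost surely from an original state if and only if
he wins from it in the resulting two-player game.

Apply this reduction to $G$, with the zero label on the edges inside the
gadgets, and call the result $G'$. This is a consumption game of the same
dimension and of polynomial size. As levels do not change inside a gadget,
$G'_\kappa$ is the game obtained by applying the reduction to $G_\kappa$. So the
almost-sure problem for $G$ is the membership problem for $\Cover$ in $G'$, and
Theorems~\ref{thm:two} and~\ref{thm:three} apply.
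\qed
\end{proof}

\end{document}
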